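\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{\bf Rotating fields in the Generalized Field Theory and in
M\o ller's theory: A comparative study}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized field theory (GFT), M\o ller's tetrad theory (MTT) and general
relativity are compared for stationary rotating fields whose tetrad is
spherically symmetric only to first order in $1/r$. If the off-diagonal
coefficient of that order is not zero, Hamilton's principle forces the axial
torsion to vanish identically near infinity, with no spatial symmetry assumed.
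Einstein's equations then hold there exactly, and a uniqueness theorem for the
Kerr black hole follows. If the coefficient is zero, the same is true for
axially symmetric rotating fields of non-zero mass, in every member of
M\o ller's family except GFT. For GFT we find an infinite-dimensional family of
exact source-free rotating solutions which are not Ricci-flat. The comparison
does not depend on the signature.
\end{abstract}

\section{Introduction}

Field theories which share the Schwarzschild solution can be told apart only in
less symmetric situations. Two such theories, both written in a space with
absolute parallelism (AP-space), are:
\begin{description}
\item{(a)} the generalized field theory (GFT) of Mikhail \& Wanas (1977),
\item{(b)} the tetrad theory (MTT) of M\o ller (1978), which has a free
parameter $\psi$, and is also known as one-parameter new general relativity
(Hayashi \& Shirafuji 1979).
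\end{description}
Mikhail \& Wanas (1998) derived GFT from Hamilton's principle, and identified
its Lagrangian with the case $\psi=-1$ of M\o ller's; the case $\psi=0$ is
general relativity (GR). They found that all the source-free equations reduce
to Einstein's on the spherically symmetric tetrad of Robertson (1932), and they
attributed the remaining differences to the treatment of the signature.

The Lagrangians differ only by the square of the axial part of the torsion. For
Robertson's tetrad this part vanishes by symmetry, before any field equation is
used. Later work has treated other special tetrads. Asuk\"ula et al.\ (2023)
studied spherical symmetry without reflections. Fukui \& Hayashi (1981)
considered stationary axially symmetric fields, and Toma (1991) and Kawai \&
Toma (1992) gave tetrads without axial torsion for the Kerr and Kerr--Newman
metrics. We know of no earlier theorem which decides whether a rotating field
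\emph{must} obey Einstein's equations. The linearized equations suggest that it
need not, since they allow an axial field with a harmonic potential (Hayashi \&
Shirafuji 1979). However, the linearization of these theories is known to be
unreliable (Kopczy\'nski 1982; Cheng, Chern \& Nester 1988; Beltr\'an Jim\'enez
\& Dialektopoulos 2020).

We study this question for the full equations, and for stationary tetrads which
have Robertson's form to order $1/r$ and are otherwise arbitrary. The term of
order $1/r$ contains the mass $m$ and an off-diagonal coefficient $c$. Let $J$
be the angular momentum, and let $\psi\neq0$. We show that:
\begin{description}
\item{(i)} if $cJ\neq0$, the axial torsion vanishes identically near infinity,
without any spatial symmetry (section 5);
\item{(ii)} if $c=0$, the same holds for axially symmetric source-free fields
with $(1+\psi)mJ\neq0$ (section 6);
\item{(iii)} the value $\psi=-1$ is a true exception: for every $m$ and $J$, GFT
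has infinitely many exact solutions with $c=0$ which do not belong to GR
(section 7).
\end{description}
Sections 2--4 prepare the equations. The application to black holes and the
resulting comparison are given in section 8.

\section{Basic Geometric Structure}

The AP-space is given by four smooth independent 1-forms $\theta^i$, with dual
vectors $e_i$. The indices $i,j$ run over $0,1,2,3$, and $k,l$ over $1,2,3$. The
metric is
\[
g=\eta_{ij}\theta^i\theta^j,\qquad \eta=\mathrm{diag}(\e,1,1,1).
\]
MTT has $\e=-1$, while GFT was first formulated with $\e=+1$. We keep both
signs. We define
\begin{equation}
H=\theta_i\wedge d\theta^i,\qquad a=*H,\qquad C=-(\dv e_i)\,\theta^i .
\end{equation}
Here $a$ is the axial torsion, and $C$ is the basic vector of the AP-space.
Norms of forms are fixed by $\alpha\wedge*\alpha=|\alpha|^2\vol$.

The tetrad is \emph{stationary} if its components in coordinates $(t,x^k)$ do
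not depend on $t$. With $\xi=\partial_t$, we then use the usual splitting along
$\xi$ (cf.\ Geroch 1971):
\begin{equation}\label{split}
g=\e N^2\tau^2+h,\qquad \tau=dt+A,\qquad
\theta^i=\xi^i dt+\sigma^i=Nu^i\tau+\bs^i .
\end{equation}
The metric $h$ and the forms $A,\sigma^i,\bs^i$ live on the 3-space, and
$u_iu^i=\e$, $u_i\bs^i=0$. Put $\Upsilon=du_i\wedge\bs^i$. Since
$u_i\,d\bs^i=-\Upsilon$, substitution gives
\begin{equation}\label{H}
H=\tau\wedge F+\bs_i\wedge d\bs^i,\qquad F=\e N^2dA-2N\Upsilon .
\end{equation}
For a suitable orientation we can therefore write
\begin{equation}\label{a}
a=p\,dt+b,\qquad b-pA=N^{-1}*_hF,
\end{equation}
where $p$ is a function and $b$ is a 1-form on the 3-space.

Let $r=|x|$ and $n^k=x^k/r$. For a smooth field, $O(r^{-s})$ means that its
Cartesian components are bounded by a multiple of $r^{-s}$ for large $r$, and
that every differentiation gains a further factor $r^{-1}$. We call a stationary
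tetrad \emph{isolated} if
\begin{equation}\label{iso}
\theta^0=\Big(1-\frac mr\Big)dt+O(r^{-2}),\qquad
\theta^k=\Big(1+\frac mr\Big)dx^k+\frac{c\,n^k}{r}\,dt+O(r^{-2}),
\end{equation}
with constants $m,c$. The explicit terms form a Robertson tetrad whose metric is
Schwarzschild's to this order. In the notation of Mikhail \& Wanas (1998,
eq.~(7.1)), $c=-\lim r^2D$. No symmetry is imposed on the remainders.

Let $S_r$ be the sphere of radius $r$, and $\Gamma_r$ its equator $x^3=0$. We
call the field \emph{rotating} if the limit
\begin{equation}\label{J}
J=\frac1{4\pi}\lim_{r\to\infty}r\oint_{\Gamma_r}A
\end{equation}
exists and is not zero. For the Lense--Thirring term
$A=2Jr^{-1}\sin^2\vartheta\,d\varphi$, this is the usual angular momentum.

The tetrad is \emph{mirror symmetric} if $x^3\mapsto-x^3$ reverses $\theta^3$
and preserves the other three forms. It is \emph{axially symmetric} if the
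rotations about the $x^3$-axis preserve $\theta^0,\theta^3$ and act on
$(\theta^1,\theta^2)$ as they do on $(dx^1,dx^2)$.

\section{The field equations from Hamilton's principle}

With $\gamma_{\alpha\mu\nu}=\eta_{ij}\theta^i_\alpha\theta^j_{\mu;\nu}$,
M\o ller's Lagrangian function is
\[
L_\psi=L_0+\psi\,(\gamma^{\alpha\mu\nu}\gamma_{\alpha\mu\nu}
-2\gamma^{\alpha\mu\nu}\gamma_{\nu\mu\alpha}),\qquad
L_0=\gamma^{\alpha\mu\nu}\gamma_{\nu\mu\alpha}-C^\nu C_\nu .
\]
Up to a divergence $L_0=-R$, where the scalar curvature $R$ is taken positive on
spheres (M\o ller 1978). The bracket equals
$3\gamma^{[\alpha\mu\nu]}\gamma_{[\alpha\mu\nu]}$, and
$H_{\alpha\mu\nu}=-6\gamma_{[\alpha\mu\nu]}$. So we may use the action
\begin{equation}\label{S}
S_\psi=\int\Big(R-\frac\psi2|H|^2\Big)\vol ,
\end{equation}
with $\psi=-1$ for GFT. By \emph{ordinary matter} we mean matter whose action
contains the tetrad only through $g$. The second term of (\ref{S}) is quadratic
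in $a$. Hence, on an open set where $a=0$, the field equations are exactly those
of Einstein.

Consider first an infinitesimal rotation of the frame,
$\delta\theta_i=\chi_{ij}\theta^j$ with $\chi_{ij}=-\chi_{ji}$. It leaves $g$
fixed, and $\delta H=-d\chi_{ij}\wedge\theta^i\wedge\theta^j$. For $\psi\neq0$,
with or without ordinary matter, we get the skew field equations
\begin{equation}\label{skew}
d(a\wedge\theta^i\wedge\theta^j)=0 .
\end{equation}
If $a=a_i\theta^i$, they say that the six vector fields $a_ie_j-a_je_i$ have no
divergence. This is the same as $da_i\wedge\theta^i=C\wedge a$, or
\begin{equation}\label{da}
da=a_i\,d\theta^i+C\wedge a .
\end{equation}

For a stationary tetrad the Euler--Lagrange expressions do not depend on $t$.
They therefore vanish if and only if the action per unit time is stationary
under all $t$-independent variations of compact spatial support. We use
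(\ref{H}) and the standard formula
\begin{equation}\label{KK}
R=R_h-2N^{-1}\Delta_hN-\tfrac\e2N^2|dA|_h^2 .
\end{equation}
Apart from a divergence, the action per unit time is then
\begin{equation}\label{S3}
\int\Big(NR_h-\frac\e2N^3|dA|_h^2-\frac{\e\psi}{2N}|F|_h^2
-\frac\psi2N|\bs_i\wedge d\bs^i|_h^2\Big)\vol_h .
\end{equation}
Varying $A$ with $N,u^i,\bs^i$ fixed gives $d*_h(N^3dA+\e\psi NF)=0$. By
(\ref{H}) and (\ref{a}), a source-free stationary field thus satisfies
\begin{equation}\label{twist}
d\big[(1+\psi)N^2(b-pA)+2N^2*_h\Upsilon\big]=0 .
\end{equation}

\section{The equations of an isolated field}

Let the tetrad be isolated and satisfy (\ref{da}). From now on $r$ is large,
$\star$ is the Euclidean Hodge operator of the 3-space, and norms without a
subscript are Euclidean. We write $O(r^{-s})\cdot(p,b)$ for a linear combination
of the undifferentiated components of $p$ and $b$, with coefficients
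$O(r^{-s})$. The letter $K$ denotes constants which depend only on the tetrad.

The explicit part of (\ref{iso}) has $H=0$, because no non-zero 3-form is
invariant under $O(3)$. Hence
\begin{equation}\label{decay}
p=O(r^{-3}),\qquad b=O(r^{-3}).
\end{equation}

Write $C=C(\xi)\,dt+C'$. Since $\dv\xi=0$, we have $C(\xi)=e_i(\xi^i)$. The
terms of (\ref{da}) with and without $dt$ give
\begin{equation}\label{dp}
dp=T(b)+p\,q,\qquad db=a_i\,d\sigma^i+C'\wedge b,
\end{equation}
where
\begin{equation}\label{T}
T(b)=b(e_i)\,d\xi^i-e_i(\xi^i)\,b,\qquad q=e_i(t)\,d\xi^i+C' .
\end{equation}
From (\ref{iso}) we find, each time with an error $O(r^{-3})$,
\begin{gather*}
\partial_l\xi^k=cr^{-2}(\delta_{kl}-2n^kn^l),\qquad e_i(\xi^i)=cr^{-2},\qquad
d\xi^0=C'=-d(m/r),\\
d\sigma^0=0,\qquad d\sigma^k=d(m/r)\wedge dx^k .
\end{gather*}
With $b_r=b(\partial_r)$, it follows that
\begin{gather}
T(b)=-2c\,r^{-2}b_r\,dr+O(r^{-3})\cdot b,\qquad q=2m\,r^{-2}dr+O(r^{-3}),
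\label{Tq}\\
db=O(r^{-3})\cdot(p,b).\label{db}
\end{gather}
In the last equation the two terms containing $d(m/r)\wedge b$ have cancelled.

Finally put $B=\xi^kdx^k=c\,dr/r+O(r^{-2})$. We have
\[
N=1-m/r+O(r^{-2}),\qquad A=\e c\,dr/r+O(r^{-2}),\qquad
\bs^k=(1+m/r)dx^k+O(r^{-2}),
\]
as well as $u^0=1+O(r^{-2})$, $\bs^0=O(r^{-1})$ and $u^kdx^k=B/N$. Therefore
$dA$ and $dB$ are $O(r^{-3})$, and
\begin{equation}\label{Ups}
\Upsilon=(1+m/r)\,d(B/N)+O(r^{-4})=dB+O(r^{-4}).
\end{equation}
If $c=0$, then $u^k$ and $\bs^0$ are $O(r^{-2})$, and the first error in
(\ref{Ups}) improves to $O(r^{-5})$. In either case (\ref{a}) becomes
\begin{equation}\label{starb}
\star b=\e\,dA-2\,dB+O(r^{-4}).
\end{equation}

\section{Comparison without spatial symmetry}

\begin{theorem}\label{t1}
Let $\psi\neq0$ and $\e=\pm1$. Let an isolated tetrad with $c\neq0$ solve the
field equations, with or without ordinary matter. If it is rotating, or if it is
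mirror symmetric, then $a=0$ for all sufficiently large $r$. In that region the
metric satisfies Einstein's equations.
\end{theorem}

The mirror symmetric case contains Robertson's tetrads of the form (\ref{iso})
with $c\neq0$. The idea of the proof is as follows. Equation (\ref{dp}) makes
$p$ almost constant along a field of planes which are nearly tangent to the
spheres $S_r$. Rotation makes this field non-integrable. As in the accessibility
argument of Carath\'eodory (1909), one can then move outwards while staying
tangent to it, and so reach infinity, where $p=0$.

\medskip\noindent{\it Step 1. The circulation of $B$.}
By (\ref{decay}), (\ref{dp}) and (\ref{Tq}) we have $dp=O(r^{-5})$. Hence
$p=O(r^{-4})$, and
\[
dp=-2c\,r^{-2}b_r\,dr+O(r^{-6}).
\]
Applying $d$ gives $d(b_r)\wedge dr=O(r^{-5})$. So $b_r$ differs from its mean
over $S_r$ by at most $Kr^{-4}$. By (\ref{starb}) and Stokes' theorem, the mean
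obeys the same bound. Thus $|b_r|\le Kr^{-4}$. Integrating (\ref{starb}) over a
hemisphere, we get
\begin{equation}\label{circ}
\Big|\oint_{\Gamma_r}B-\frac\e2\oint_{\Gamma_r}A\Big|\le Kr^{-2}.
\end{equation}

\medskip\noindent{\it Step 2. The field of planes.}
The operator $\hat T=-(r^2/2c)\,T$ on 1-forms differs by $O(r^{-1})$ from the
projection $w\mapsto w(\partial_r)\,dr$. It therefore has a simple eigenvalue
$\mu=1+O(r^{-1})$. Let $\nu=dr+O(r^{-1})$ be the eigenform, and
$X=\partial_r+O(r^{-1})$ the eigenvector of the transposed operator, normalized
by $X(r)=\nu(X)=1$. The forms which annihilate $X$ are preserved by $\hat T$,
and
\begin{equation}\label{small}
\hat Tw=O(r^{-1})\cdot w\qquad\hbox{if }w(X)=0 .
\end{equation}
Taking $w=dr-\nu$ shows that $\hat T(dr)=\mu\nu+O(r^{-2})$.

We now pull the forms back to $S_r$. There $T(dr)=e_i(r)\,d\xi^i$. The term
$i=0$ is $O(r^{-4})$, while $e_k(r)=(1-m/r)n^k+O(r^{-2})$ and
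\[
n^kd\xi^k=d(n^k\xi^k)-B/r=O(r^{-3})\qquad\hbox{on }S_r .
\]
Consequently
\[
\nu=\frac r{2c}\,B-\frac{r^2}{2c}\,d(n^k\xi^k)+O(r^{-2})\qquad\hbox{on }S_r .
\]
For a rotating field, (\ref{J}) and (\ref{circ}) now give
\begin{equation}\label{hol}
\lim_{r\to\infty}\oint_{\Gamma_r}\nu=\frac{\e\pi J}{c}\neq0 .
\end{equation}

\medskip\noindent{\it Step 3. Control of $b$ by $p$.}
Put $f=r^2/(2c\mu)$ and
\begin{equation}\label{beta}
\beta=b-\mu^{-1}\hat Tb=b+f\,(dp-p\,q).
\end{equation}
Write $b=b(X)\nu+w$, so that $w(X)=0$. Then $\beta=w-\mu^{-1}\hat Tw$. Hence
$\beta(X)=0$, and $w=O(1)\cdot\beta$ by (\ref{small}). The part of the first
equation (\ref{dp}) which annihilates $X$ is
\begin{equation}\label{hor}
dp-(Xp)\,\nu=T(w)+p\,(q-q(X)\nu)=O(r^{-3})\cdot(p,\beta).
\end{equation}
By (\ref{beta}) we also have $b=O(r^2)\cdot Xp+O(1)\cdot(p,\beta)$.

Differentiating (\ref{beta}) gives
\[
d\beta=db+(df+fq)\wedge dp-p\,d(fq).
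\]
Here $df+fq=(r/c)\nu+O(1)$. Also $fq=(m/c)\,dr+O(r^{-1})$, so that
$d(fq)=O(r^{-2})$. Using (\ref{db}) and (\ref{hor}), we obtain
\[
d\beta=O(1)\cdot Xp+O(r^{-2})\cdot(p,\beta).
\]
Contraction with $X$ gives the Lie derivative
\[
{\cal L}_X\beta=(Xp)\,G+O(r^{-2})\cdot(p,\beta),
\]
where $G=O(1)$ is a 1-form with $G(X)=0$. The derivative of $p$ is removed by
setting $\zeta=\beta-pG$. Since ${\cal L}_XG=O(r^{-1})$, we have
\[
{\cal L}_X\zeta=O(r^{-1})\cdot p+O(r^{-2})\cdot\zeta,\qquad \zeta(X)=0 .
\]
In Cartesian components, $({\cal L}_X\zeta)_l=X\zeta_l+\zeta_k\partial_lX^k$.
Here $\partial_lX^k=(\delta_{kl}-n^kn^l)/r+O(r^{-2})$ and
$\zeta_kn^k=O(r^{-1})\cdot\zeta$. Therefore
\[
X(r\zeta_l)=O(1)\cdot p+O(r^{-2})\cdot(r\zeta).
\]
By (\ref{decay}), $r\zeta\to0$ at infinity. Gronwall's inequality, applied from
infinity, gives
\begin{equation}\label{gron}
|\beta(x)|\le K\Big(|p(x)|+\frac1{|x|}\int_{|x|}^\infty|p|\,dr\Big),
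\end{equation}
where the integral is taken along the orbit of $X$ through $x$.

\medskip\noindent{\it Step 4. Curves which reach infinity.}
Along the orbits of $X$ the direction $n$ moves on the unit sphere with a
velocity field $dn/dr$ which, together with its angular derivatives, is bounded
by $Kr^{-2}$. So each orbit has a limiting direction $\omega$. The difference
$\omega-n$ and its first angular derivatives are bounded by $K/r$, and we may
use $(r,\omega)$ as coordinates. In them $X=\partial_r$ and $\nu=dr+\nu'$, where
$\nu'$ is an $r$-dependent 1-form on the unit sphere. Since $\nu-dr=O(r^{-1})$
and $d\nu=O(r^{-2})$, we have on the unit sphere
\[
|\nu'|\le K,\qquad |\partial_r\nu'|\le K/r .
\]
The curve on $S_r$ along which $\omega$ is equatorial is joined to $\Gamma_r$ by
a strip of area at most $Kr$. By Stokes' theorem, the integral of $\nu'$ round
the equator has the same limit as (\ref{hol}).

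A \emph{lift} of a unit-speed path $\omega(s)$ is a curve $(r(s),\omega(s))$ on
which $\nu=0$, that is, a solution of
\begin{equation}\label{lift}
dr/ds=-\nu'(\dot\omega).
\end{equation}
Thus $|dr/ds|\le K$, and one turn round the equator changes $r$ by $-\oint\nu'$
with an error at most $K/r$. Suppose that the field is rotating. By (\ref{hol})
there is a sense in which every turn, at large $r$, increases $r$ by at least a
fixed positive amount. Call a path \emph{admissible} if it runs along a meridian
directly to the equator, and then goes round the equator for ever in this sense.
Every final part of an admissible path is admissible. For some $v>0$, all lifts
of admissible paths which start far enough out satisfy
\begin{equation}\label{climb}
r(s)\ge r(0)-K+vs .
\end{equation}

\medskip\noindent{\it Step 5. Conclusion.}
Let $U$ be the union of the lifts of admissible paths which start in $r\ge r_0$.
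Then
\[
\{r\ge r_0\}\subset U\subset\{r\ge r_0-K\},
\]
and from each point of $U$ there starts an admissible lift which stays in $U$.
Moreover, $U$ contains the outward orbit of $X$ through each of its points.
Indeed, let $(r_1,\omega_1)$ lie on one of the defining lifts, and let
$r_2>r_1$. The lift of the same path through $(r_2,\omega_1)$ can be continued
back to $s=0$. It stays above the first lift, because solutions of (\ref{lift})
do not cross. So it also starts in $r\ge r_0$.

Put $P=\sup_Ur^2|p|$, which is finite. By (\ref{gron}), $|\beta|\le KPr^{-2}$ on
$U$. The tangent of a lift is annihilated by $\nu$ and has length at most $Kr$.
So (\ref{hor}) gives $|dp/ds|\le KPr^{-4}$ along lifts in $U$. We integrate this
to infinity, where $p\to0$. By (\ref{climb}),
\[
|p|\le KPr^{-3}\quad\hbox{on }U,\qquad\hbox{and hence}\qquad
P\le\frac{KP}{r_0-K}.
\]
The constants do not depend on $r_0$. For large $r_0$ this forces $P=0$. Then
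$\beta=0$, and (\ref{beta}) gives $b=0$ for $r>r_0$.

Suppose instead that the tetrad is mirror symmetric. The reflection preserves
$H$ and reverses the orientation, so $p=0$ on the plane $x^3=0$. It also
preserves $X$, so this plane is the set where $\omega$ is equatorial. We now let
the admissible paths stop at the equator. The same argument gives
$|p|\le KPr^{-4}$ on $U$, and again $a=0$ for large $r$. \qed

\section{Comparison in the case of axial symmetry}

When $c=0$ the leading term of $T$ is absent. We then need equation
(\ref{twist}), in which the value of $\psi$ matters.

\begin{theorem}\label{t2}
Let $\psi\neq0,-1$ and $\e=\pm1$. Let an isolated, rotating, axially symmetric
tetrad with $c=0$ and $m\neq0$ solve the source-free equations for large $r$.
Then $a=0$, and the metric is Ricci-flat, for all sufficiently large $r$.
\end{theorem}

No invariance under $(t,\varphi)\mapsto(-t,-\varphi)$ is assumed. We use
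cylindrical coordinates $(\rho,\varphi,z)$, and put $j=b(\partial_\varphi)$.
Since $b$ is invariant under rotations, $dj=-\iota_{\partial_\varphi}db$. Since
$c=0$, we have $dp=O(r^{-3})\cdot b+O(r^{-2})\cdot p$. We start from
(\ref{decay}) and (\ref{db}) and integrate from infinity, twice in the case of
$p$. This gives
\begin{equation}\label{pj}
p=O(r^{-5}),\qquad db=O(r^{-6}),\qquad j=O(r^{-4}).
\end{equation}

\medskip\noindent{\it The dipole terms.}
Let $w=O(r^{-3})$ be an axially symmetric 1-form such that $dw$ and $d\star w$
are $O(r^{-5})$. Then, for some constant $k$,
\[
w=k\,d(z/r^3)+O(r^{-7/2}).
\]
To see this, note that $\Delta w=O(r^{-6})$. Poisson's equation with a source
$O(r^{-6})$ has a solution $O(r^{-7/2})$ near infinity (cf.\ Meyers 1963). After
subtracting it we are left with a harmonic form $O(r^{-3})$. Its part of degree
$-3$ is closed and co-closed, and so is the differential of a dipole potential.
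By symmetry the dipole points along the axis.

This applies to $b$, by (\ref{starb}) and (\ref{pj}). It applies also to
$\star dB$. Indeed, $N^2*_h\Upsilon=\star dB+O(r^{-4})$ and
$d[N^2(b-pA)]=O(r^{-5})$, so (\ref{twist}) gives $d\star dB=O(r^{-5})$. Thus
\begin{equation}\label{dip}
b=k_1\,d(z/r^3)+O(r^{-7/2}),\qquad \star dB=k_2\,d(z/r^3)+O(r^{-7/2}).
\end{equation}
The flux of $d(z/r^3)$ through a northern cap of $S_r$, whose rim has radius
$\rho$, is $-2\pi\rho^2/r^3$. We apply Stokes' theorem to (\ref{starb}) on a
hemisphere, and to $dB$ on the smaller cap with a given rim. The results are
\begin{equation}\label{k}
k_1+2k_2=-2\e J,\qquad
\big|\rho^{-2}B(\partial_\varphi)+k_2r^{-3}\big|\le Kr^{-7/2}.
\end{equation}

\medskip\noindent{\it An algebraic relation.}
It is enough to work on the half-plane $x^2=0$, $x^1=\rho\ge0$. There
$j=\rho b_2$, and axial symmetry gives
\[
\partial_2p=\partial_2\xi^0=\partial_2\xi^3=0,\qquad
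\partial_2\xi^1=-\rho^{-2}B(\partial_\varphi).
\]
The $dx^2$-component of the first equation (\ref{dp}) therefore contains no
derivative of $a$. It reads
\begin{equation}\label{alg}
t_1b_1+t_2b_2+t_3b_3+q_2\,p=0 .
\end{equation}
By (\ref{T}) and (\ref{Tq}), the coefficients $t_1,t_2,q_2$ are $O(r^{-3})$, and
\begin{equation}\label{coef}
\begin{split}
t_1&=-\big(1+O(r^{-1})\big)\rho^{-2}B(\partial_\varphi)+O(r^{-5}),\\
t_3&=e_1(z)\,\partial_2\xi^1+e_2(z)\,\partial_2\xi^2=O(r^{-5}).
\end{split}
\end{equation}
On the axis $e_1(z)=e_2(z)=0$ by symmetry, so $t_3$ vanishes there.

\medskip\noindent{\it The case $k_2\neq0$.}
By (\ref{k}) and (\ref{coef}), $r^3t_1\to k_2$ uniformly. We may thus solve
(\ref{alg}) for $b_1$:
\begin{equation}\label{b1}
b_1=\alpha\,b_3+O(1)\cdot(p,b_2),\qquad
\alpha=O(r^{-2}),\qquad |\alpha|\le K\rho r^{-3}.
\end{equation}
Let $P=\sup_{r\ge r_0}r^3(|p|+|b|)$. For $r\ge r_0$ the equations of section 4
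give
\[
|dp|\le KPr^{-5},\qquad |db|\le KPr^{-6},\qquad |dj|\le KP\rho r^{-6}.
\]
Integrating along rays from infinity, we get
\[
|p|+|b_2|\le KPr^{-4},\qquad |\partial_3p|+|\partial_3b_2|\le KPr^{-5}.
\]
Now insert (\ref{b1}) in the component $\partial_1b_3-\partial_3b_1$ of $db$.
This gives
\[
|(\partial_1-\alpha\,\partial_3)\,b_3|\le KPr^{-5}.
\]
Along the orbits of $\partial_1-\alpha\partial_3$, the coordinate $\rho$
increases at unit rate. The radius $r$ does not decrease, because
$|\alpha z|\le\rho$ for large $r$. Integration along them gives
$|b_3|\le KPr^{-4}$, and (\ref{b1}) gives the same bound for $b_1$. Hence
$P\le KP/r_0$, and $P=0$ if $r_0$ is large.

\medskip\noindent{\it The case $k_2=0$.}
We show that this case cannot occur. By (\ref{k}), $k_1=-2\e J\neq0$. Let
$\Sigma$ be the sector $\rho/2\le z\le2\rho$ of the half-plane. There
$b_1=-3k_1\rho z\,r^{-5}+O(r^{-7/2})$, so that $1/b_1=O(r^3)$. By (\ref{pj}) and
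(\ref{coef}), the last three terms of (\ref{alg}) are $O(r^{-8})$ on $\Sigma$.
Hence $t_1=O(r^{-5})$ and $B(\partial_\varphi)=O(r^{-3})$ there. It follows that
\[
\iota_{\partial_\varphi}d(B/N)=-d\big(B(\partial_\varphi)/N\big)=O(r^{-4})
\qquad\hbox{on }\Sigma .
\]
By the improved form of (\ref{Ups}), the components $\Upsilon_{12}$ and
$\Upsilon_{23}$ are $O(r^{-5})$ on $\Sigma$. Now $\Upsilon=O(r^{-3})$, and
$h_{kl}=(1+m/r)^2\delta_{kl}+O(r^{-2})$. So the pull-back of $N^2*_h\Upsilon$ to
$\Sigma$ is $O(r^{-5})$. Since $pA=O(r^{-7})$, the pull-back of (\ref{twist})
gives
\[
(1+\psi)\,d(N^2b)=O(r^{-6})\qquad\hbox{on }\Sigma .
\]
On the other hand, by (\ref{pj}) and (\ref{dip}),
\[
d(N^2b)=2mk_1\,r^{-5}\,dr\wedge dz+O(r^{-11/2}).
\]
Here $dr\wedge dz=(\rho/r)\,d\rho\wedge dz$, and $\rho/r\ge1/\sqrt5$ on
$\Sigma$. We conclude that
\begin{equation}\label{obs}
(1+\psi)\,mJ=0,
\end{equation}
contrary to the hypotheses. \qed

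\section{Exact rotating solutions of GFT}

The obstruction (\ref{obs}) disappears for $\psi=-1$. We now show that the
fields which it would exclude do exist in GFT. For $r>|m|/2$ let
\[
N=\frac{1-m/2r}{1+m/2r},\qquad \Omega=\Big(1+\frac m{2r}\Big)^2 ,
\]
so that $\e N^2dt^2+\Omega^2dx^kdx^k$ is the Schwarzschild metric.

\begin{theorem}\label{t3}
Let $\e=\pm1$, and let $A$ be a 1-form on the 3-space. The tetrad
\begin{equation}\label{sol}
\theta^0=N(dt+A),\qquad \theta^k=\Omega\,dx^k
\end{equation}
solves all the source-free equations of GFT if and only if $A$ satisfies the
linear equation
\begin{equation}\label{lin}
d(N^2\star dA)=0 .
\end{equation}
Its scalar curvature is $R=-\frac\e2N^2|dA|_h^2$. For every $m$ and $J$ this
gives an infinite-dimensional family of isolated solutions with $c=0$, none of
which is Ricci-flat on any open set. The family remains infinite-dimensional if
axial symmetry is required.
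\end{theorem}

The tetrad (\ref{sol}) has $\xi^k=0$. An infinitesimal rotation of the frame can
produce any $\delta\xi^k$. So every stationary variation is the sum of such a
rotation and a variation which keeps $\xi^k=0$.

For tetrads with $\xi^k=0$ we have $\Upsilon=0$ and $F=\e N^2dA$, and the action
(\ref{S3}) is
\[
\int\Big(NR_h-\frac\e2(1+\psi)N^3|dA|_h^2
-\frac\psi2N|\bs^k\wedge d\bs^k|_h^2\Big)\vol_h .
\]
For $\psi=-1$ the form $A$ drops out. The first term is Einstein's action for
static metrics, which is stationary at the Schwarzschild solution. The last term
is quadratic in $\bs^k\wedge d\bs^k$, which vanishes for $\bs^k=\Omega\,dx^k$.
Thus the variations which keep $\xi^k=0$ impose no condition on $A$.

It remains to satisfy (\ref{skew}). By (\ref{H}) and (\ref{a}),
$a=\e N\Omega^{-1}\star dA$. The forms $a\wedge\theta^k\wedge\theta^l$ are
3-forms on the 3-space, and so they are closed. For the same reason
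$a\wedge\theta^0\wedge\theta^k$ is closed exactly when
$d(N\Omega a)\wedge dx^k=0$. These three conditions are equation (\ref{lin}).
The value of $R$ follows from (\ref{KK}).

To solve (\ref{lin}), let $Y_\ell$ be a spherical harmonic of degree
$\ell\ge1$, and let $*_S$ be the Hodge operator of the unit sphere. For
$A=f_\ell(r)*_SdY_\ell$ we have
\[
\star dA=-f_\ell'\,dY_\ell-\ell(\ell+1)\,r^{-2}f_\ell\,Y_\ell\,dr .
\]
So (\ref{lin}) becomes
\begin{equation}
(N^2f_\ell')'=\ell(\ell+1)\,r^{-2}N^2f_\ell .
\end{equation}
Infinity is a regular singular point of this equation, with leading behaviours
$r^{-\ell}$ and $r^{\ell+1}$. By the theorem of Frobenius it has a solution
$f_\ell=r^{-\ell}(1+O(r^{-1}))$, given by a series in $1/r$ which converges for
$r>|m|/2$. We may therefore take
\begin{equation}\label{fam}
A=2Jf_1\sin^2\vartheta\,d\varphi+\sum_{\ell\ge2}f_\ell*_SdY_\ell ,
\end{equation}
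with any finite sum such that $A\neq0$. Then $A=O(r^{-2})$, so the tetrad is
isolated with $c=0$, and the limit (\ref{J}) equals $J$. The form $dA$ is
analytic and not zero, so $R\neq0$ on a dense open set. Zonal harmonics give
axially symmetric solutions. \qed

\medskip
The solution with only the first term of (\ref{fam}) is both rotating and mirror
symmetric. Thus the condition $c\neq0$ cannot be dropped from either part of
Theorem~\ref{t1}. For this solution
\[
f_1=\frac1r+\frac m{2r^2}+\cdots .
\]
The Kerr metric, to first order in $J$ and in the same coordinates, has
$1/r+m/r^2+\cdots$ in place of $f_1$. The first correction to the dragging of
frames is therefore half that of GR.

\section{Direct comparison between the theories}

We first apply the results to black holes. Chru\'sciel \& Costa (2008,
Theorem~1.3) proved the following. If a four-dimensional analytic vacuum
space-time is stationary, asymptotically flat and $I^+$-regular, and its future
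event horizon is connected and mean non-degenerate, then its domain of outer
communications is isometric to that of a Kerr space-time. We use these terms in
their sense.

\begin{corollary}
Let a connected space-time satisfy all these hypotheses, except that it is not
assumed to be Ricci-flat. Suppose that near infinity its metric comes from a
source-free solution of MTT or GFT, with $\e=-1$, to which Theorem~\ref{t1} or
Theorem~\ref{t2} applies. Then its domain of outer communications is that of a
Kerr space-time.
\end{corollary}

Indeed, the Ricci tensor vanishes for large $r$, and hence everywhere, since the
metric is analytic. The theorem just quoted then applies. The tetrad itself need
not be analytic. \qed

\medskip
Every Kerr black hole occurs. Write its metric in the Kerr--Schild form
$g=\eta+2\Phi\,\ell\otimes\ell$, where $\Phi=m/r+O(r^{-2})$ and
$\ell=dt+dr+O(r^{-1})$ is null. Take the known tetrad
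$\theta^i=dx^i+\Phi\,\ell^i\ell$, with $x^0=t$ (cf.\ Toma 1991; Kawai \& Toma
1992). It has
\[
H=-d(\Phi\ell)\wedge\ell+\Phi\,\ell\wedge d\ell=0,
\]
so it is a solution for every $\psi$. The substitutions $t\to t+m\log r$ and
$r\to r+m$ bring it to the form (\ref{iso}) with $c=m$. It is mirror symmetric,
and it is rotating unless it is Schwarzschild's.

The results for source-free rotating fields are collected in Table 1.

\begin{center}
Table 1: Are there isolated rotating solutions which are not Ricci-flat near
infinity?

\medskip
\begin{tabular}{|c|c|c|c|}\hline
Field theory & $\psi$ & $c\neq0$, & $c=0$, $m\neq0$,\\
 & & no spatial symmetry & axial symmetry\\ \hline
GR & $0$ & No & No\\ \hline
MTT & $\neq0,-1$ & No (Theorem \ref{t1}) & No (Theorem \ref{t2})\\ \hline
GFT & $-1$ & No (Theorem \ref{t1}) & Yes (Theorem \ref{t3})\\ \hline
\end{tabular}
\end{center}

Some cases are not decided here: fields with $J=0$ other than those of
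Theorem~\ref{t1}, fields of MTT with $c=0$ and no axial symmetry, and tetrads
whose $1/r$ term is not spherically symmetric. Also, we have passed from large
$r$ to the whole exterior only by analyticity.

Within the class (\ref{iso}), and for axially symmetric rotating fields of
non-zero mass, the answer is complete. GFT is the only member of M\o ller's
family whose source-free far field can differ from that of GR. The table is the
same for $\e=+1$ and $\e=-1$. This difference between the theories therefore
comes from the Lagrangian, whichever signature is used in solving the equations.

\bigskip
\noindent{\bf\Large References}

\medskip\noindent
H. Asuk\"ula, S. Bahamonde, M. Hohmann, V. Karanasou, C. Pfeifer and J. L. Rosa,
arXiv:2311.17999 (2023).\\
J. Beltr\'an Jim\'enez and K. F. Dialektopoulos, {\it JCAP} {\bf 01}, 018
(2020).\\
C. Carath\'eodory, {\it Math. Ann.} {\bf 67}, 355 (1909).\\
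W.-H. Cheng, D.-C. Chern and J. M. Nester, {\it Phys. Rev. D} {\bf 38}, 2656
(1988).\\
P. T. Chru\'sciel and J. L. Costa, {\it Ast\'erisque} {\bf 321}, 195 (2008);
arXiv:0806.0016.\\
M. Fukui and K. Hayashi, {\it Prog. Theor. Phys.} {\bf 66}, 1500 (1981).\\
R. Geroch, {\it J. Math. Phys.} {\bf 12}, 918 (1971).\\
K. Hayashi and T. Shirafuji, {\it Phys. Rev. D} {\bf 19}, 3524 (1979).\\
T. Kawai and N. Toma, {\it Prog. Theor. Phys.} {\bf 87}, 583 (1992).\\
W. Kopczy\'nski, {\it J. Phys. A} {\bf 15}, 493 (1982).\\
N. Meyers, {\it J. Math. Mech.} {\bf 12}, 247 (1963).\\
F. I. Mikhail and M. I. Wanas, {\it Proc. Roy. Soc. Lond. A} {\bf 356}, 471
(1977).\\
F. I. Mikhail and M. I. Wanas, {\it Hamilton's principle and the Generalized
Field Theory: A comparative study}, arXiv preprint (December 1998).\\
C. M\o ller, {\it Mat. Fys. Medd. Dan. Vid. Selsk.} {\bf 39}, No. 13 (1978).\\
H. P. Robertson, {\it Ann. of Math.} {\bf 33}, 496 (1932).\\
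N. Toma, {\it Prog. Theor. Phys.} {\bf 86}, 659 (1991).

\end{document}
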